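# Classical Heisenberg spin systems at saturation: arbitrary degeneracy and the slope of the susceptibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the saturation susceptibility and its slope for every finite classical Heisenberg system with positive saturation field. The degeneracy of the soft modes and the spin dimension are arbitrary, and no analyticity is assumed. A four-spin chain refutes the conjecture of Schmidt and Florek that the slope is negative. For non-negative couplings, the physical saturation susceptibility is at least half of the value for spins of unrestricted dimension. The factor 1/2 is optimal, and computing any better approximation is NP-hard. We also determine all ground states of the icosahedron for magnetizations 7 ≤ M < 12.

## I. Introduction

Just below its saturation field $B_{sat}$, a classical spin system forms a narrow umbrella around the field direction. The umbrella is built from the lowest eigenvectors of a suitably gauged coupling matrix. We call these the soft modes and denote the dimension of their span by $d$.

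Within the theory of ground states developed in [1–3], Schmidt and Florek [4] calculated the limit $\chi_0$ of the susceptibility for $B\uparrow B_{sat}$. They found $\chi_0=N/B_{sat}$ for so-called parabolic systems. For non-parabolic systems with $d\le2$ they found $\chi_0=N/(B_{sat}+Nk^2)$, assuming that the ground state is a power series in a certain parameter. They left open the systems whose unrestricted ground states have more than three dimensions, such as the icosahedron. They also conjectured that $d\chi/dB$ is negative at saturation for non-parabolic systems.

We settle both questions. Theorem 1 gives $\chi_0$ and the slope for all systems. Theorem 2 is the sharp comparison between physical and unrestricted spins. Theorem 3 shows that, unless P = NP, no efficiently computable formula for $\chi_0$ can beat the factor in this comparison for general $d$.

Several ideas come from elsewhere. Minimizing a quartic form on degenerate soft modes is the usual Landau approach to magnon condensation in lattices [5, 6]. Here it is justified for global minima and carried one order further. Bounds between rank-constrained and unconstrained problems are known for zero-field ground state energies [7]. The reduction behind Theorem 3 follows [8, 9].

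Section II fixes the notation and Section III treats the expansion at saturation. Section IV concerns the role of the spin dimension. Section V contains the examples, including the counterexample and a proof that the "decagon family" of the icosahedron, found numerically in [10], consists of ground states over a wide range of fields. Section VI is a summary.

## II. General theory

### A. Heisenberg–Zeeman systems

We consider $N$ unit vectors $\mathbf s_\mu\in\mathbb R^m$ with $m\ge2$ and put $r=m-1$. The physical case is $m=3$. The energy is

$$H_B=\frac12\sum_{\mu,\nu}J_{\mu\nu}\,\mathbf s_\mu\cdot\mathbf s_\nu-BM,\qquad M=\sum_\mu\mathbf e\cdot\mathbf s_\mu ,$$

where $J$ is real symmetric with zero diagonal and $\mathbf e$ is a unit vector.

Matrices act on the site index. Products such as $w\eta$, $\rho^2$ and $|\eta|^2$ are taken site by site. The scalar product $\langle\cdot,\cdot\rangle$ sums over sites and components, and $\mathbf 1=(1,\dots,1)^\top$.

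The homogeneously gauged matrix $J^{(h)}$ is $J$ plus the traceless diagonal matrix that makes all row sums equal, say to $j$. Let $j_{min}$ be its lowest eigenvalue. As in [4], we assume $B_{sat}=j-j_{min}>0$. Define

$$A=J^{(h)}-j_{min}I,\qquad K=A-\frac{B_{sat}}N\mathbf 1\mathbf 1^\top,\qquad V=\ker A,\qquad d=\dim V .$$

Then $A\mathbf 1=B_{sat}\mathbf 1$, $V\perp\mathbf 1$ and $A\ge K\ge0$. The matrix $K$ is the one used in [4]. Conversely, every singular $A\ge0$ with constant positive row sums arises in this way, with $J$ its off-diagonal part.

Write $\mathbf s_\mu=(1-u_\mu)\mathbf e+y_\mu$ with $y_\mu\in\mathbf e^\perp\cong\mathbb R^r$, and put $b=B_{sat}-B$. Since $A-J$ is diagonal, it contributes only a constant to the energy. The energy relative to the fully aligned state is therefore exactly

$$\Phi_b=\tfrac12\langle y,Ay\rangle+\tfrac12\langle u,Au\rangle-b\langle\mathbf 1,u\rangle,\qquad |y|^2=2u-u^2 .\tag{1}$$

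We denote its minimum by $F(b)$.

### B. Soft modes

Let $V^r$ be the space of $\mathbb R^r$-valued arrays whose components all lie in $V$. For $\eta\in V^r$ put

$$\rho=\tfrac12|\eta|^2,\qquad w=A\rho-\mathbf 1,$$

$$f(\eta)=\tfrac12\langle\rho,A\rho\rangle-\langle\mathbf 1,\rho\rangle,\qquad g(\eta)=\tfrac12\langle w,\rho^2\rangle-\tfrac12\langle w\eta,A^+(w\eta)\rangle ,\tag{2}$$

where $A^+$ is the pseudo-inverse. We have $\langle\rho,A\rho\rangle\ge B_{sat}\langle\mathbf 1,\rho\rangle^2/N$, so $f$ is coercive. Its minimizers form a non-empty compact set $\mathcal U$.

Choose an orthonormal basis of $V$ and let $\xi_\mu\in\mathbb R^d$ collect the $\mu$-th entries of the basis vectors. The possible densities $\rho$ are exactly the arrays $(\rho_Q)_\mu=\xi_\mu^\top Q\xi_\mu$ with $Q\ge0$ and $\operatorname{rank}Q\le r$. They satisfy $\langle\mathbf 1,\rho_Q\rangle=\operatorname{tr}Q$. Define

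$$k_m^2=\min\{\langle\rho_Q,K\rho_Q\rangle:\ Q\ge0,\ \operatorname{tr}Q=1,\ \operatorname{rank}Q\le m-1\}.\tag{3}$$

## III. Expansion at the saturation point

**Theorem 1.** *For all sufficiently small $b>0$, all ground states have the same magnetization. It is a convergent power series in $b^{1/p}$ for some integer $p\ge1$, and*

$$M=N-\chi_0b+\tfrac12\chi_1b^2+O(b^{2+1/p}),$$

*where*

$$\chi_0=\max_{0\ne\eta\in V^r}\frac{\langle\mathbf 1,\rho\rangle^2}{\langle\rho,A\rho\rangle}=\frac N{B_{sat}+Nk_m^2},\qquad \chi_1=6\min_{\eta\in\mathcal U}g(\eta).\tag{4}$$

*In particular, $\chi=dM/dB\to\chi_0$ and $d\chi/dB\to\chi_1$ as $B\uparrow B_{sat}$. For any choice of ground states, every limit point of $y/\sqrt b$ as $b\downarrow0$ lies in $\mathcal U$ and minimizes $g$ there.*

The proof occupies Subsections A–C. Implied constants depend on $J$ and $m$.

### A. Size of the umbrella

A ground state has $\Phi_b\le0$. By (1) and $K\ge0$,

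$$\frac{B_{sat}}{2N}\langle\mathbf 1,u\rangle^2\le b\,\langle\mathbf 1,u\rangle .$$

Since $u\ge0$, this gives $u=O(b)$ and $y=O(b^{1/2})$.

For small $b$ we may thus use $y$ as a free coordinate, with $u=1-\sqrt{1-|y|^2}$. Stationarity of (1) reads

$$(Ay)_\mu=-\frac{(Au)_\mu-b}{1-u_\mu}\,y_\mu=O(b^{3/2}).$$

Hence every ground state has the form

$$y=b^{1/2}\eta+b^{3/2}\zeta,\qquad\eta\in V^r,\quad\zeta\in(V^\perp)^r,\tag{5}$$

with $\eta$ and $\zeta$ bounded uniformly in $b$.

### B. Terms $O(b^2)$ and $O(b^3)$

For any state (5) with bounded $\eta,\zeta$,

$$u=\tfrac12|y|^2+\tfrac18|y|^4+O(b^3)=b\rho+b^2\left(\eta\cdot\zeta+\tfrac12\rho^2\right)+O(b^3).$$

Inserting this into (1) gives, uniformly,

$$\Phi_b=b^2f(\eta)+b^3\left[\tfrac12\langle\zeta,A\zeta\rangle+\langle w\eta,\zeta\rangle+\tfrac12\langle w,\rho^2\rangle\right]+O(b^4).\tag{6}$$

The minimum of the bracket over $\zeta\in(V^\perp)^r$ is $g(\eta)$, attained at $\zeta=-A^+(w\eta)$.

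Minimizing $f$ along each ray gives $f_*:=\min f=-\chi_0/2$, with $\chi_0$ the maximum in (4). It also shows that

$$\langle\mathbf 1,\rho\rangle=\chi_0,\qquad\langle w,\rho\rangle=0\qquad\text{on }\mathcal U.\tag{7}$$

The second expression for $\chi_0$ in (4) follows from the definition of $K$.

Let $g_*=\min_{\mathcal U}g$. A trial state built from a minimizer of $g$ on $\mathcal U$ gives $F(b)\le b^2f_*+b^3g_*+O(b^4)$. If $\eta_b$ belongs to a ground state, (6) gives $F(b)\ge b^2f(\eta_b)+b^3g(\eta_b)-O(b^4)$. Therefore

$$f(\eta_b)-f_*+b\,[g(\eta_b)-g_*]\le O(b^2).$$

It follows that $f(\eta_b)\to f_*$, so all limit points of $\eta_b$ lie in $\mathcal U$. It also follows that $g(\eta_b)\le g_*+O(b)$, so $g(\eta_b)\to g_*$. This proves the last assertion of the theorem, together with

$$F(b)=-\tfrac12\chi_0b^2+g_*b^3+o(b^3).\tag{8}$$

### C. Saturation susceptibility and its slope

It remains to justify differentiating (8). The function $F$ is the minimum of a polynomial over a compact algebraic set, with $b$ as a parameter. It is therefore semialgebraic, and on some interval $(0,b_0)$ it is a convergent Puiseux series [11]. Equation (8) identifies the terms of this series up to $b^3$, and the series may be differentiated termwise.

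If $u$ belongs to a ground state at $b$, then $F(b')\le F(b)-(b'-b)\langle\mathbf 1,u\rangle$ for all $b'$, with equality at $b'=b$. Thus $F'(b)=-\langle\mathbf 1,u\rangle=M-N$ for every ground state. Since $d/dB=-d/db$, the theorem follows. ∎

### D. Special cases

For $d=1$, Eq. (3) gives $k_m^2=\langle\xi^2,K\xi^2\rangle$, the coplanar result of [4].

For $d\le m-1$, the rank condition is void and (3) is a convex problem. This includes the case $d=2$, $m=3$, for which [4] requires the solution of a system of cubic equations.

The parabolic family of [4] is built from a non-ferromagnetic spin configuration $\sigma$ of dimension at most $r$ with components in $\ker K=\mathbb R\mathbf 1\oplus V$. Write $\sigma=\bar\sigma+\eta$, where $\bar\sigma$ is the mean. Then $|\eta|^2=1-|\bar\sigma|^2-2\bar\sigma\cdot\eta$ lies in $\ker K$. Hence $k_m=0$ and $\chi_0=N/B_{sat}$.

## IV. Physical and unrestricted spins

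We now write $\chi_0^{(m)}$ to show the dependence on $m$. For $m\ge d+1$ this quantity is constant, and we call it $\chi_0^{(\infty)}$. It is the value obtained when the dimension of the ground states is not restricted.

### A. The sharp comparison

**Theorem 2.** *If all $J_{\mu\nu}\ge0$ and $r=m-1\le d$, then*

$$\frac{r(d+2)}{d(r+2)}\,\chi_0^{(\infty)}\le\chi_0^{(m)}\le\chi_0^{(\infty)}.\tag{9}$$

*The constant on the left is optimal for every $r$ and $d$. For $m=3$ it equals $\frac12+\frac1d$.*

**Proof of (9).** The upper bound is clear from (3). For the lower bound, let $Q$ be optimal without rank condition and put $\rho=\rho_Q$. Let $\Pi$ be a uniformly random orthogonal projection of rank $r$ in $\mathbb R^d$. Then

$$\tilde\rho_\mu=|\Pi Q^{1/2}\xi_\mu|^2$$

is the density belonging to $Q^{1/2}\Pi Q^{1/2}$, which has rank at most $r$. Its moments are

$$\mathbb E\tilde\rho_\mu=\frac rd\,\rho_\mu,\qquad\mathbb E\tilde\rho_\mu^2=c\,\rho_\mu^2,\qquad c=\frac{r(r+2)}{d(d+2)}.$$

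By Cauchy–Schwarz, $\mathbb E\tilde\rho_\mu\tilde\rho_\nu\le c\rho_\mu\rho_\nu$. All entries of $A$ are non-negative, the diagonal ones because $A\ge0$. Using (4) for each $\tilde\rho$, we obtain

$$\frac{r^2}{d^2}\langle\mathbf 1,\rho\rangle^2\le\mathbb E\langle\mathbf 1,\tilde\rho\rangle^2\le\chi_0^{(m)}\,\mathbb E\langle\tilde\rho,A\tilde\rho\rangle\le c\,\chi_0^{(m)}\langle\rho,A\rho\rangle .$$

This is (9). ∎

For optimality we need systems with prescribed soft modes. For a non-zero subspace $W\subset\mathbb R^n$, define the Abrikosov-type ratio

$$\beta_r(W)=\min_{0\neq\eta\in W^r}\frac{\operatorname{av}|\eta|^4}{(\operatorname{av}|\eta|^2)^2},$$

where av is the average over sites.

**Lemma.** *For every $W$ and $\varepsilon>0$ there is a system with $N=2n$, $d=\dim W$ and all $J_{\mu\nu}\ge0$ such that, for all $m$,*

$$\frac1{\beta_r(W)}\le\frac{B_{sat}}N\,\chi_0^{(m)}\le\frac{1+\varepsilon}{\beta_r(W)}.$$

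**Proof.** Take two copies of the $n$ sites and let $X$ exchange them. Let $P$ be the orthogonal projector onto $V=\{(\xi,-\xi):\xi\in W\}$, and put

$$A=I+X+\frac{2\varepsilon}{N+1}\left(I-P+\mathbf 1\mathbf 1^\top\right).$$

Then $A\ge0$, $\ker A=V$ and $B_{sat}=2(1+\varepsilon)$. The entries of $A$ are non-negative because $|P_{\mu\nu}|\le1$. Every density is invariant under $X$, so

$$2\|\rho\|^2\le\langle\rho,A\rho\rangle\le B_{sat}\|\rho\|^2 .$$

The maximum of $\langle\mathbf 1,\rho\rangle^2/\|\rho\|^2$ is $N/\beta_r(W)$. Now apply (4). ∎

**Proof of optimality.** Take a spherical 4-design $p_1,\dots,p_n$ in $\mathbb R^d$. This is a finite set of unit vectors on which polynomials of degree at most four have the same average as on the sphere. Such sets exist for every $d$ [12]. For symmetric matrices $Q,Q'$,

$$\operatorname{av}(p^\top Qp)=\frac{\operatorname{tr}Q}d,\qquad\operatorname{av}(p^\top Qp)(p^\top Q'p)=\frac{\operatorname{tr}Q\operatorname{tr}Q'+2\operatorname{tr}QQ'}{d(d+2)}.\tag{10}$$

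If $Q\ge0$ is non-zero and has rank at most $r$, then $\operatorname{tr}Q^2\ge(\operatorname{tr}Q)^2/r$. Equality holds exactly for multiples of rank-$r$ projectors.

Let $W$ be the space of linear functions on the design. Then $\beta_r(W)=d(r+2)/(r(d+2))$, and in particular $\beta_d(W)=1$. Apply the Lemma and let $\varepsilon\to0$. ∎

### B. Optimality among efficient methods

For rational $A$, the convex problem defining $\chi_0^{(\infty)}$ can be solved to any fixed relative accuracy in polynomial time [13]. By (9), its value determines $\chi_0^{(m)}$ up to the factor $(m-1)/(m+1)$. This factor cannot be improved unless P = NP.

**Theorem 3.** *Fix $m\ge2$ and $\delta>0$. For systems with rational $A$ and all $J_{\mu\nu}\ge0$, it is NP-hard to distinguish between*

$$\chi_0^{(m)}=\frac N{B_{sat}}\qquad\text{and}\qquad\chi_0^{(m)}\le\left(\frac{m-1}{m+1}+\delta\right)\frac N{B_{sat}}.$$

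We use the hardness of Smooth Label Cover [8], in the form stated in Section 2 of [9]. An instance is a regular graph with a map $\pi_{hv}:\{1,\dots,\ell\}\to\{1,\dots,\ell'\}$ for each edge $h$ and each of its endpoints $v$. A labelling of the vertices satisfies an edge if the labels of its two endpoints have the same image.

The result is as follows. For all $\varepsilon_1,\varepsilon_2>0$ there are constants $\ell,\ell'$, and a constant $t$ depending only on $\varepsilon_1$, for which it is NP-hard to distinguish two cases. In the YES case some labelling satisfies all edges. In the NO case every labelling satisfies less than a fraction $\varepsilon_1$ of the edges. The instances may be assumed to have three properties:

- (a) At each vertex, two given distinct labels have the same image on at most a fraction $\varepsilon_2$ of the incident edges.
- (b) Under each $\pi_{hv}$, every point has at most $t$ preimages.
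- (c) Any fraction $\theta$ of the vertices spans at least a fraction $\theta^2/2$ of the edges.

The subspace and the decoding argument below are those of [8, 9]. The scalar case $r=1$ is close to the $L_4$ Grothendieck problem of [8].

**Proof.** Fix a small rational $\theta>0$ and choose, in this order,

$$\varepsilon_1=\frac{\theta^8}{64},\qquad t=t(\varepsilon_1),\qquad L=\frac{16t^2}{\theta^3},\qquad\varepsilon_2=\frac{\theta^2}{4L^2}.$$

The sites are the pairs $(v,x)$ with $v$ a vertex and $x\in\{\pm1\}^\ell$. Let $W$ consist of the functions $\sum_ia_{vi}x_i$ whose coefficients satisfy

$$\sum_{i:\,\pi_{hv}(i)=z}a_{vi}=\sum_{i:\,\pi_{hv'}(i)=z}a_{v'i}\tag{11}$$

for all edges $h=(v,v')$ and all $z$. For rational $\varepsilon$, the system of the Lemma is rational and can be constructed in polynomial time. If $W=\{0\}$, which will happen only in the NO case, we use instead the span of $(1,0,0)$, which has $\beta_r=3$.

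*YES case.* A satisfying labelling $i(v)$ gives the element $x_{i(v)}$ of $W$. It has constant modulus, so $\beta_r=1$. The Lemma and (4) give $\chi_0^{(m)}=N/B_{sat}$.

*NO case.* Let $\eta\in W^r$, with coefficients $a_{vi}\in\mathbb R^r$. Put $\sigma_v=\sum_i|a_{vi}|^2$ and normalize so that $\operatorname{av}\sigma_v=\operatorname{av}|\eta|^2=1$. Averaging over $x$ gives

$$\operatorname{av}_x|\eta|^4=\sigma_v^2+2\sum_{i\ne i'}(a_{vi}\cdot a_{vi'})^2\ge\left(1+\frac2r\right)\sigma_v^2-2\sum_i|a_{vi}|^4.\tag{12}$$

Here we used that the $r\times r$ matrix $S=\sum_ia_{vi}a_{vi}^\top$ satisfies $\operatorname{tr}S^2\ge\sigma_v^2/r$.

Call $v$ *marked* if $\sigma_v\le1/\theta$ and $\max_i|a_{vi}|\ge\theta$. We claim that less than a fraction $\theta$ of the vertices is marked. Suppose otherwise.

Give each marked vertex a short list of the labels with $|a_{vi}|\ge\theta/2$, and a long list of those with $|a_{vi}|\ge\theta/(4t)$. These lists have at most $4/\theta^3$ and $L$ elements. By (a) and (c), at least a fraction $\theta^2/2-\varepsilon_2L^2=\theta^2/4$ of the edges has both endpoints marked and both maps injective on the long lists.

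On such an edge $h=(v,v')$, choose $i$ with $|a_{vi}|\ge\theta$ and let $z=\pi_{hv}(i)$. By (b) and injectivity, the left side of (11) has norm at least $3\theta/4$. On the right side, all terms except the largest have norm below $\theta/(4t)$. The largest therefore has norm at least $\theta/2$, so its label is in the short list of $v'$.

Labels drawn independently and uniformly from the short lists thus satisfy this edge with probability at least $\theta^6/16$. The expected fraction of satisfied edges is at least $\varepsilon_1$, a contradiction. This proves the claim.

We want a lower bound on $\operatorname{av}|\eta|^4$ close to $1+2/r\le3$, so we may assume $\operatorname{av}|\eta|^4\le3$. Then $\operatorname{av}\sigma_v^2\le3$ by the equality in (12).

Let $\mathcal R$ be the set of vertices with all $|a_{vi}|<\theta$. By the claim and Markov's inequality, its complement contains at most a fraction $2\theta$ of the vertices. Cauchy–Schwarz gives $\operatorname{av}(\sigma_v1_{\mathcal R})\ge1-\sqrt{6\theta}$. On $\mathcal R$ we have $\sum_i|a_{vi}|^4\le\theta^2\sigma_v$. Hence (12) yields

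$$\beta_r(W)\ge\left(1+\frac2r\right)\left(1-\sqrt{6\theta}\right)^2-2\theta^2 .$$

Since $1+2/r=(m+1)/(m-1)$, the Lemma gives the second alternative when $\theta$ and $\varepsilon$ are small enough. ∎

## V. Examples

### A. Four-spin chain: a positive slope

Consider the open chain with couplings $(1,J,1)$, $J>0$. Let $q=J+\sqrt{J^2+1}>1$, so that $2J=q-1/q$. Then

$$A=\begin{pmatrix}q&1&0&0\\1&q-J&J&0\\0&J&q-J&1\\0&0&1&q\end{pmatrix}.$$

The eigenvalues are $q\pm1$ on reflection-symmetric vectors, and $0$ and $q+1/q$ on antisymmetric ones. Hence $B_{sat}=q+1$ and $d=1$.

Up to a rotation or reflection, the minimizer of $f$ is

$$\eta=\sqrt{2a}\,(1,-q,q,-1),\qquad\rho=a\,(1,q^2,q^2,1),$$

for some $a>0$. We have $A\rho=a(q+q^2,\,1+q^3,\,1+q^3,\,q+q^2)$. Together with (7), this gives

$$w=\omega\,(-q^2,1,1,-q^2),\qquad\omega=\frac{a(q^2-1)(q-1)}{1+q^2}>0 .$$

Since $A\rho$ is not constant, $k_m>0$ for all $m$, and the system is non-parabolic.

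The vector $w\eta=-\sqrt{2a}\,\omega q\,(q,1,-1,-q)$ is an eigenvector of $A$ with eigenvalue $q+1/q$. Thus

$$2g=2a^2\omega q^2(q^2-1)-4a\omega^2q^3 .$$

Using $1+2q-q^2=2q(1-J)$, we arrive at

$$\chi_1=\frac{12a^2\omega q^3(q^2-1)}{1+q^2}\,(1-J).\tag{13}$$

**The slope is positive for every $0<J<1$, so the conjecture of [4] is false.** For $J=3/4$ we have $q=2$, $a=5/42$ and $\omega=1/14$. Hence

$$B_{sat}=3,\qquad\chi_0=\frac{25}{21},\qquad\chi_1=\frac5{343}.$$

### B. Five spins: failure of the analytic ansatz

Label the sites by $x=-2,\dots,2$. Let $V$ consist of the polynomials in $x$ of degree at most two with zero sum, and let $A$ be the projector onto $V^\perp$. Then $B_{sat}=1$, $d=2$, and $\ker K$ consists of all polynomials of degree at most two.

If a sum of squares of such polynomials equals 1 at five points, it equals 1 identically, and the polynomials are constant. The system is therefore non-parabolic.

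Nevertheless, $\eta=x$ has $\rho\in\ker K$, so $k_m=0$ and $\chi_0=N/B_{sat}=5$. The series ansatz of [4] always leads to $k^2>0$. It therefore fails for this system, although $d=2$.

### C. Icosahedron and dodecahedron

Take unit couplings along the edges and $m=3$. Both graphs have $j_{min}=-\sqrt5$ and $d=3$. The soft modes are the linear functions of unit vectors $p_\mu\in\mathbb R^3$ that again form a regular icosahedron or dodecahedron, with permuted labels (cf. [1]). Both vertex sets are 4-designs.

The known spectra of the two graphs give the following eigenvalues of $A$.

| Functions of $p_\mu$ | Icosahedron | Dodecahedron |
|---|---|---|
| constants ($B_{sat}$) | $5+\sqrt5$ | $3+\sqrt5$ |
| harmonic quadratic polynomials ($\lambda$) | $\sqrt5-1$ | $\sqrt5+1$ |
| odd functions orthogonal to $V$ | $2\sqrt5$ | $2\sqrt5$ and $\sqrt5$ |

A density is a constant plus a harmonic quadratic polynomial. By (10), the ratio of its variance to its squared mean is at least $1/5$, with equality exactly when $Q$ is a multiple of a rank-two projector. Thus $\chi_0=N/(B_{sat}+\lambda/5)$, that is,

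$$\chi_0^{\rm ico}=\frac{10}{4+\sqrt5},\qquad\chi_0^{\rm dod}=\frac{50}{8+3\sqrt5}.\tag{14}$$

Up to an isometry, $\mathcal U$ consists of the arrays $\eta_\mu=\sqrt{2a}\,\Pi_{\mathbf n}p_\mu$. Here $a=3\chi_0/(2N)$, and $\Pi_{\mathbf n}$ projects orthogonally along an arbitrary unit vector $\mathbf n$. The axis $\mathbf n$ is selected only by $g$.

With $x_\mu=\mathbf n\cdot p_\mu$, we have

$$\rho=a(1-x^2),\qquad w=-\frac{a\lambda}5(5x^2-1).$$

The array $\phi=(5x^2-1)\Pi_{\mathbf n}p$ is odd, and it is orthogonal to $V$ by (10). Put

$$T(\mathbf n)=\|\phi\|^2=\sum_\mu(1-x_\mu^2)(5x_\mu^2-1)^2 .$$

Writing $1-x^2=\frac45-\frac15(5x^2-1)$ and using (7), we get $\langle w,\rho^2\rangle=a^3\lambda T/25$. Therefore

$$g=\frac{a^3\lambda}{50}\left(T-2\lambda\langle\phi,A^+\phi\rangle\right).\tag{15}$$

*Icosahedron.* Here $g=a^3\lambda T/(50\sqrt5)\ge0$. Equality requires $x_\mu^2\in\{1,1/5\}$ for all $\mu$. Since $\sum_\mu x_\mu^2=4$, this happens exactly when $\mathbf n$ is a vertex, that is, a five-fold axis. Hence $\chi_1^{\rm ico}=0$.

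*Dodecahedron.* The table gives $\langle\phi,A^+\phi\rangle\le T/\sqrt5$, so

$$g\ge-\frac{a^3\lambda}{50}\left(1+\frac2{\sqrt5}\right)T .$$

Equality holds for a five-fold axis $\mathbf n$. Indeed, the rotation by $2\pi/5$ about $\mathbf n$ acts on the components of $\phi$ with eigenvalues $e^{\pm2\pi i/5}$. On the eigenspace for $2\sqrt5$, which carries the other three-dimensional representation of the rotation group, it has eigenvalues $1,e^{\pm4\pi i/5}$. So $\phi$ lies in the eigenspace for $\sqrt5$.

For such an axis, $x_\mu^2=(5\pm2\sqrt5)/15$, ten times each, and $T=640/27$. This is the maximum of $T$. To see it, recall that the icosahedral invariants of degree at most six on the sphere form a two-dimensional space. Hence $T^{\rm dod}=640/27+c'\,T^{\rm ico}$ for some constant $c'$. The spherical mean of $T^{\rm dod}$ is $320/21<640/27$, so $c'<0$.

The five-fold axes are therefore exactly the minimizers of $g$, in agreement with the high-field state found numerically in [14]. We obtain

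$$\chi_1^{\rm dod}=-\frac{30\,(15+7\sqrt5)}{(8+3\sqrt5)^3}.$$

*Couplings of both signs.* Add to the matrix $A$ of the icosahedron a large multiple of the projector onto the quadratic harmonics. This makes $\lambda$ large and $\chi_0^{(3)}$ arbitrarily small, while $\chi_0^{(\infty)}=N/B_{sat}$ is unchanged. So the sign condition in Theorem 2 cannot be dropped.

### D. Exact ground states of the icosahedron

The state selected above extends to an exact family. Let $p_1,\dots,p_6$ represent the six antipodal pairs. A *decagon state* with parameter $c$ is

$$\mathbf s_{1,\pm}=\mathbf e,\qquad\mathbf s_{i,\pm}=c\,\mathbf e\pm\tfrac12\sqrt{5(1-c^2)}\;R\,\Pi_{p_1}p_i\quad(i\ge2).$$

Here $R:p_1^\perp\to\mathbf e^\perp$ is an isometry, and any of the six pairs may play the role of the first.

On numerical evidence, Schröder, Schmidt, Schnack and Luban [10] identified these as the ground states for $M\gtrsim5.11$. We prove this on most of that range.

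**Theorem 4.** *For $3+\sqrt5/2\le B<5+\sqrt5$, the ground states of the icosahedron with $m=3$ are exactly the decagon states with $c=(B-1)/(4+\sqrt5)$. Their magnetization $M=2+10c$ covers the interval $7\le M<12$.*

**Proof.** The stated range is $\frac12\le c<1$. Write $\mathbf s_{i,\pm}=\mathbf a_i\pm\mathbf h_i$, so that $\mathbf a_i\perp\mathbf h_i$ and $|\mathbf a_i|^2+|\mathbf h_i|^2=1$.

Each vertex is adjacent to exactly one vertex of every other pair. Hence the exchange energy is

$$\sum_{i\ne i'}\mathbf a_i\cdot\mathbf a_{i'}+\langle\mathbf h,C\mathbf h\rangle ,$$

where the $6\times6$ matrix $C$ is the adjacency matrix restricted to odd functions. We have $C=-\sqrt5\,I+2\sqrt5\,P'$, where $P'$ projects onto the orthogonal complement of the linear functions of $p_i$.

Put $\lambda=\sqrt5-1$ and $\kappa=2\sqrt5/\lambda=(5+\sqrt5)/2$. Completing squares gives

$$H_B=\text{const}+\Big|\sum_i\mathbf a_i-(1+5c)\mathbf e\Big|^2+\lambda\Psi,\qquad\Psi=\sum_i|\mathbf a_i-c\mathbf e|^2+\kappa\|P'\mathbf h\|^2.\tag{16}$$

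For a decagon state, the first square vanishes and $\Psi=(1-c)^2$. We show that $\Psi\ge(1-c)^2$ for every state.

*Step 1: removing longitudinal differences.* Write $\mathbf h_i=y_i+z_i\mathbf e$ with $y_i\perp\mathbf e$, and put

$$t_i=\sqrt{1-|y_i|^2}=\sqrt{|\mathbf a_i|^2+z_i^2}.$$

Then

$$\mathbf e\cdot\mathbf a_i+z_i^2=\mathbf e\cdot(\mathbf a_i+z_i\mathbf h_i)\le|\mathbf a_i+z_i\mathbf h_i|\le t_i.\tag{17}$$

Since $c\ge\frac12$, it follows that

$$|\mathbf a_i-c\mathbf e|^2-(t_i-c)^2=2c(t_i-\mathbf e\cdot\mathbf a_i)-z_i^2\ge0 .$$

With $y'=P'y$, we obtain $\Psi\ge\sum_i\left[(t_i-c)^2+\kappa|y_i'|^2\right]$.

*Step 2: using the dimension of the spins.* We have $y_i-y_i'=\Gamma p_i$ for a $2\times3$ matrix $\Gamma$. Choose a unit vector $\mathbf n\in\ker\Gamma$ and put

$$\omega_i=\tfrac14\left(5(\mathbf n\cdot p_i)^2-1\right)\in[-\tfrac14,1].$$

Equation (10) gives

$$\sum_i\omega_i=\sum_i\omega_i^2=1,\qquad\sum_i\omega_i|y_i-y_i'|^2=0.\tag{18}$$

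Set

$$\epsilon=1-c,\qquad\alpha=\frac\epsilon{\kappa-\epsilon},\qquad\alpha'=(\kappa-1)\alpha,\qquad\tau=\kappa\alpha .$$

Then $0<\alpha,\alpha'<1$, $\tau/(1+\alpha)=\epsilon$ and $\tau/(1-\alpha')=\epsilon/c$.

Add $\tau$ times the vanishing sum in (18) to the bound of Step 1. Minimizing freely over $y_i'$ gives

$$\kappa|y_i'|^2+\tau\omega_i|y_i-y_i'|^2\ge\sigma_i(1-t_i^2),\qquad\sigma_i=\frac{\tau\omega_i}{1+\alpha\omega_i}<1 .$$

The minimum of $(t_i-c)^2+\sigma_i(1-t_i^2)$ over real $t_i$ is attained only at $t_i=c/(1-\sigma_i)$. Its value is $\sigma_i-c^2\sigma_i/(1-\sigma_i)$. Therefore

$$\Psi\ge\sum_i\left[\frac{\tau\omega_i}{1+\alpha\omega_i}-\frac{c^2\tau\omega_i}{1-\alpha'\omega_i}\right].\tag{19}$$

*Step 3: summation.* Apply the identity

$$\frac\omega{1+\alpha\omega}=\omega-\frac{\alpha\,\omega^2}{1+\alpha}-\frac{\alpha^2\omega^2(1-\omega)}{(1+\alpha)(1+\alpha\omega)},$$

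once as it stands and once with $-\alpha'$ in place of $\alpha$. By (18), the right side of (19) equals

$$\epsilon^2+\epsilon\sum_i\omega_i^2(1-\omega_i)\left[\frac{c\,\alpha'^2}{1-\alpha'\omega_i}-\frac{\alpha^2}{1+\alpha\omega_i}\right].$$

We have $c\alpha'^2>3\alpha^2$, $1-\alpha'\omega_i\le\frac54$ and $1+\alpha\omega_i\ge\frac34$. Each bracket thus exceeds $(\frac{12}5-\frac43)\alpha^2>0$. Hence $\Psi\ge\epsilon^2$, and the decagon states are ground states.

*Step 4: uniqueness.* In any ground state, all the above inequalities are equalities and the first square in (16) vanishes. Then every $\omega_i$ is 0 or 1. By (18) exactly one of them equals 1, say $\omega_1$.

Equality in Step 2 gives $t_1=1$, $t_i=c$ for $i\ge2$, and $y'=0$. Since $\sum_i\mathbf e\cdot\mathbf a_i=1+5c=\sum_it_i$, Eq. (17) forces $z_i=0$ and $\mathbf a_i=t_i\mathbf e$.

Finally, by (10) the six numbers $|\Gamma p_i|^2=1-t_i^2$ determine $\Gamma^\top\Gamma$. It must therefore equal $\frac54(1-c^2)\Pi_{p_1}$, and the state is a decagon state. ∎

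## VI. Summary and outlook

Equation (4) gives the saturation susceptibility and its slope for every finite system and every spin dimension $m\ge2$. It covers the parabolic and non-parabolic cases of [4], systems for which the series ansatz of [4] fails, and the case $d\ge3$ left open there. The slope can have either sign, even for an unfrustrated chain.

For non-negative couplings, passing from unrestricted to physical spins reduces $\chi_0$ by at most a factor of two. This factor is optimal both as an inequality and, unless P = NP, as an approximation ratio.

Two questions remain. The systems used for optimality and hardness have weak couplings between all pairs of spins, and we do not know whether sparse coupling graphs admit better constants. For the icosahedron, Theorem 4 reaches down to $B\approx0.57B_{sat}$. The magnetization jump found numerically at $B\approx0.41B_{sat}$ [10] is not proved here.
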